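\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\parag}[1]{\vspace{2mm}

\noindent{\bf #1} }

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\pts}{\mathcal P}
\newcommand{\qts}{\mathcal Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\disc}{disc}

\title{On Unbalanced Bipartite Distinct Distances in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

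\begin{document}

\maketitle

\begin{abstract}
For $m\leq n$, let $D(m,n)$ be the least possible number of distinct distances between $m$ points and $n$ points in the plane. By work of Elekes and Mathialagan, $D(m,n)=\Theta(\sqrt{mn})$ for $2\leq m\leq n^{1/3}$. For larger $m$, the known lower bound is $\Omega(\sqrt{mn}/\log n)$. The known upper bounds are $O(m^2)$, from Elekes' circle grid, and $O(n/\sqrt{\log n})$, from the integer lattice.

We improve both upper bounds by a power. For an absolute constant $c>0$, we prove that $D(m,n)=O((m/n)^c\,n/\sqrt{\log n})$ for all $2\leq m\leq n$, and that $D(m,n)=O((n/m^3)^c\,m^2)$ for $m\geq n^{1/3}$. In particular, the lattice is not optimal whenever $m=o(n)$. We also improve the lower bound by a power when the squared distances lie in a set with small doubling, as they do in the lattice, in the circle grid, and in our constructions.
\end{abstract}

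\section{Introduction}

Write $D(n)$ for the least number of distinct distances that $n$ points of $\RR^2$ can span. Erd\H{o}s \cite{Erdos} observed that a square piece of $\ZZ^2$ gives $D(n)=O(n/\sqrt{\log n})$, and he conjectured that no set does better. Guth and Katz \cite{GuthKatz} came close to confirming this by proving that $D(n)=\Omega(n/\log n)$.

The bipartite problem concerns a set $\pts$ of $m$ points and a set $\qts$ of $n\geq m$ points. Let $D(\pts,\qts)$ be the number of distinct values of $|p-q|$ with $p\in\pts$ and $q\in\qts$, and let $D(m,n)$ be its minimum over all such pairs of sets. Erd\H{o}s asked whether having two sets allows one to beat the lattice, that is, whether $D(n,n)=o(n/\sqrt{\log n})$ (see \cite[Problem 661]{Bloom}). Elekes showed with his circle grid that much smaller values occur when $\pts$ is very small.

\begin{theorem}[\cite{CircleGrids}]\label{thm:elekes}
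If $2\leq m\leq n^{1/3}$, then $D(m,n)=O(\sqrt{mn})$.
\end{theorem}

Mathialagan matched this bound, and adapted the method of Guth and Katz to larger $m$.

\begin{theorem}[\cite{Mathialagan}]\label{thm:mathialagan}
If $2\leq m\leq n^{1/3}$, then $D(m,n)=\Omega(\sqrt{mn})$. If $n^{1/3}\leq m\leq n$, then $D(m,n)=\Omega(\sqrt{mn}/\log n)$.
\end{theorem}

Her main open question is the order of $D(m,n)$ for $n^{1/3}\leq m\leq n$. To our knowledge, the only upper bounds in this range come from taking subsets of the circle grid or of the lattice \cite[Corollary 2.3]{Mathialagan}:
\begin{equation}\label{eqn:old}
D(m,n)\leq D(m,m^3)=O(m^2)\qquad\text{and}\qquad D(m,n)\leq D(2n)=O\big(n/\sqrt{\log n}\big).
\end{equation}
In this paper we improve both of them.

\begin{theorem}\label{main_thm:lattice}
There is an absolute constant $c>0$ such that, for all $2\leq m\leq n$,
$$D(m,n)=O\left(\Big(\frac mn\Big)^{c}\frac{n}{\sqrt{\log n}}\right).$$
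\end{theorem}

\begin{theorem}\label{main_thm:circle}
There is an absolute constant $c>0$ such that, for all $n^{1/3}\leq m\leq n$,
$$D(m,n)=O\left(\Big(\frac{n}{m^3}\Big)^{c}m^2\right).$$
\end{theorem}

We list some immediate consequences.
\begin{enumerate}[label=(\roman*), itemsep=-1mm]
\item For $m=n^\alpha$ with $1/3<\alpha<1$, both bounds in \eqref{eqn:old} have the wrong exponent.
\item If $m=o(n)$, then $D(m,n)=o(n/\sqrt{\log n})$. So the question of Erd\H{o}s has a positive answer as soon as the ratio of the two sizes tends to infinity, however slowly.
\item If $m\leq n/(\log n)^C$ for a large constant $C$, then $D(m,n)=o(n/\log n)$, which is $o(D(n))$.
\item Together with Theorem \ref{thm:mathialagan}, we get $\left(\frac nm\log n\right)^{c}\lesssim n/D(m,n)\lesssim\frac nm\log n$ for all $2\leq m\leq n$.
\item Mathialagan also asked for the smallest $m$ with $D(m,n)=o(\sqrt{mn})$. The lattice achieves this when $n/m=o(\log n)$. We achieve it when $n/m\leq(\log n)^{1+c}$.
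\end{enumerate}

Our first construction also applies to a prescribed set $\pts$.

\begin{corollary}\label{corr:fixed}
For every finite $\pts\subset\QQ^2$ there is $c_\pts>0$ such that, for every $n$, some set $\qts$ of $n$ points has $D(\pts,\qts)=O_\pts(n^{1-c_\pts})$.
\end{corollary}

Three non-collinear points always have $\Omega(n^{7/12})$ distinct distances to $n$ other points, by Solymosi and Zahl \cite{SolymosiZahl}, who improved a bound of Sharir and Solymosi \cite{SharirSolymosi}. Corollary \ref{corr:fixed} shows that this exponent cannot be raised to $1-o(1)$.

To compare the upper and lower bounds for $n^{1/3}\leq m\leq n$, we set
\begin{equation}\label{eqn:r}
r=\min\{m^3/n,\ n/m\}.
\end{equation}
Then $r=1$ at both ends of the range, and $\min\{m^2,n\}=\sqrt{mn}\,r^{1/2}$. Ignoring logarithms, the earlier results place $D(m,n)$ between $\sqrt{mn}$ and $\sqrt{mn}\,r^{1/2}$, and we lower the second exponent to $1/2-c$. Our last theorem raises the first exponent for configurations whose squared distances have additive structure.

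\begin{theorem}\label{main_thm:doubling}
Let $\pts$ and $\qts$ be sets of $m\geq2$ and $n$ points, where $n^{1/3}\leq m\leq n$. Suppose that a finite set $W\subset\RR$ contains $|p-q|^2$ for all $p\in\pts$ and $q\in\qts$, and that $|W+W|\leq\lambda|W|$. Then
$$|W|=\Omega\big(\lambda^{-5}\sqrt{mn}\;r^{1/10}\big).$$
\end{theorem}

For the lattice and the circle grid, $W$ is an interval of integers and $\lambda=2$. Our constructions can be arranged to have $\lambda=O(r^\eps)$ for any $\eps>0$ (Proposition \ref{prop:doubling}). Among configurations of this kind, the correct exponent of $r$ therefore lies strictly between $0$ and $1/2$. Table \ref{table:summary} collects the bounds that hold without any such assumption.

\begin{table}[ht]
\centering
{\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
\hline
Range of $m$ & Lower Bound & Earlier Upper Bound & New Upper Bound\\
\hline\hline
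$2\leq m\leq n^{1/3}$ & $\Omega(\sqrt{mn})$ & $O(\sqrt{mn})$ & ---\\
$n^{1/3}\leq m\leq n^{1/2}$ & $\Omega(\sqrt{mn}/\log n)$ & $O(m^2)$ & $O(m^2r^{-c})$\\
$n^{1/2}\leq m\leq n$ & $\Omega(\sqrt{mn}/\log n)$ & $O(n/\sqrt{\log n})$ & $O(nr^{-c}/\sqrt{\log n})$\\
\hline
\end{tabular}}
\caption{Bounds on $D(m,n)$, with $r$ as in \eqref{eqn:r}. The lower bounds are from \cite{Mathialagan}.}\label{table:summary}
\end{table}

These results do not determine the order of $D(m,n)$. The constant $c$ is small, and we have not computed it. Our constructions gain nothing when $m=n$, so the question of Erd\H{o}s remains open as he stated it. We also do not know how to remove the additive hypothesis from Theorem \ref{main_thm:doubling}.

\begin{question}
Is there a constant $c>0$ such that $D(m,n)=\Omega(\sqrt{mn}\;r^{c}/\log n)$ for all $n^{1/3}\leq m\leq n$?
\end{question}

\parag{Related work.} We use towers of number fields with many split primes, which entered this area with OpenAI's disproof of the unit distance conjecture \cite{OpenAI, Remarks}. The closest works are two later papers. Pohoata \cite{Pohoata} disproved a conjecture of Elekes on expanding polynomials by forcing the values of a polynomial to be squares modulo many split primes. Our proof of Theorem \ref{main_thm:circle} inserts his idea into the circle grid. Lee, Pohoata, and Zhu \cite{LPZ}, building on Croot, Mao, Pohoata, Sheffer, and Yip \cite{CMPSY}, used the lattices on which $x^2+y^2$ vanishes modulo split primes to find a single popular distance. For Theorem \ref{main_thm:lattice} we place $\qts$ in the union of these lattices and $\pts$ in their intersection, which constrains all of the distances at once. Keeping the factor $\sqrt{\log n}$ then requires a bound on sums of two squares that is uniform along the tower. The proof of Theorem \ref{main_thm:doubling} applies the Szemer\'edi--Trotter theorem in the manner of Elekes \cite{ElekesSumProduct} and of Elekes, Nathanson, and Ruzsa \cite{ENR}.

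\parag{Outline.} Section \ref{sec:fields} contains the number theory. We prove Theorem \ref{main_thm:lattice} and Corollary \ref{corr:fixed} in Section \ref{sec:lattice}, and Theorem \ref{main_thm:circle} in Section \ref{sec:circle}. Section \ref{sec:doubling} proves Theorem \ref{main_thm:doubling} and can be read on its own.

\parag{Notation.} Both $A\lesssim B$ and $B\gtrsim A$ mean $A=O(B)$. Implied constants are absolute unless a subscript indicates otherwise. For $W\subset\RR$, the set $kW-lW$ consists of all sums of $k$ elements of $W$ minus $l$ elements of $W$. Passing to subsets shows that $D(m,n)$ is non-decreasing in both variables, so it is enough to construct sets with at least $m$ and at least $n$ points.

\section{Number Fields}\label{sec:fields}

In this section we recall the fields that we need, and we count their integers and their sums of two squares.

\parag{Towers.} The following theorem is due to Hajir, Maire, and Ramakrishna \cite[Theorem 4]{HMR}. We use the form recorded in \cite[Section 2]{LPZ}, which includes the congruence condition and the degrees.

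\begin{theorem}[\cite{HMR, LPZ}]\label{thm:tower}
There are a constant $\Lambda\geq1$ and an infinite set $\mathcal S$ of primes congruent to $1$ modulo $4$ with the following property. For every $d\in\{1,2,4,8,\dots\}$ there is a totally real number field $K$ of degree $d$ such that $|\disc K|\leq\Lambda^d$ and every prime of $\mathcal S$ splits completely in $K$.
\end{theorem}

We fix $\Lambda$ and $\mathcal S$ once and for all. From now on $K$ is one of these fields, $d$ is its degree, $\OO$ is its ring of integers, and $\sigma_1,\dots,\sigma_d$ are its real embeddings. We regard $K$ as a subfield of $\RR$ through $\sigma_1$. The norm of a nonzero ideal $\fa\subseteq\OO$ is $\Nm\fa=|\OO/\fa|$.

Both constructions depend on distinct primes $\ell_1,\dots,\ell_t\in\mathcal S$. We put
$$N=\ell_1\cdots\ell_t\qquad\text{and}\qquad\gamma=\prod_{i=1}^t\frac{2\ell_i}{\ell_i+1},$$
so that $(5/3)^t\leq\gamma\leq2^t\leq N$. The ideal $N\OO$ is a product of $td$ distinct prime ideals, and
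\begin{equation}\label{eqn:crt}
\OO/N\OO\cong\FF_{\ell_1}^{\,d}\times\dots\times\FF_{\ell_t}^{\,d}.
\end{equation}
In each construction this will produce a gain of $\gamma^d$ against a loss of $C^d$, where $C$ depends only on $\Lambda$. Taking $t$ large makes the gain win.

\parag{Boxes.} For $X>0$, let $B(X)$ be the set of $\alpha\in\OO$ with $|\sigma_j(\alpha)|\leq X$ for all $j$. The next estimates are standard (compare \cite{BSSZ, Pohoata, LPZ}).

\begin{lemma}\label{lem:box}
Let $X>0$.
\begin{enumerate}[label=(\roman*), itemsep=-1mm]
\item If $L$ is a subgroup of $\OO^k$ of finite index $I$, then $|L\cap B(X)^k|\geq(X/\sqrt\Lambda)^{kd}/I$.
\item If $\fa$ is a nonzero ideal, then every coset of $\fa$ has at most $(1+2X/(\Nm\fa)^{1/d})^d$ elements in $B(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The embeddings map $L$ to a lattice in $\RR^{kd}$ of covolume at most $I\Lambda^{kd/2}$. By averaging, some translate of $[0,X]^{kd}$ contains at least $X^{kd}/(I\Lambda^{kd/2})$ points of this lattice. Subtracting one of them from each of them gives as many elements of $L\cap B(X)^k$.

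(ii) Set $h=(\Nm\fa)^{1/d}$. A nonzero $\alpha\in\fa$ satisfies $\prod_j|\sigma_j(\alpha)|\geq\Nm\fa$, so $|\sigma_j(\alpha)|\geq h$ for some $j$. Hence the open cubes of side $h$ centered at the images in $\RR^d$ of the elements in question are disjoint. They all lie in a cube of side $2X+h$.
\end{proof}

\parag{Sums of Two Squares.} Let $E=K(\sqrt{-1})$. We call a nonzero ideal of $\OO$ \textit{good} if every prime ideal that is inert in $E$ divides it to an even power. A nonzero element $\alpha^2+\beta^2$ with $\alpha,\beta\in\OO$ is a norm from $E$, so it generates a good ideal. Let $G(x)$ be the number of good ideals of norm at most $x$.

For a fixed field, the order of $G(x)$ is classical. We need an upper bound whose dependence on the field is only exponential in $d$. We get it from a standard device for multiplicative functions (see \cite{HalberstamRichert}), which avoids any appeal to the distribution of primes in $K$.

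\begin{lemma}\label{lem:landau}
There is a constant $C_0\geq1$, depending only on $\Lambda$, such that $G(x)\leq C_0^d\,x/\sqrt{\log x}$ for all $x\geq3$.
\end{lemma}

\begin{proof}
Under multiplication, the good ideals are freely generated by the prime ideals that are not inert and the squares of those that are inert. We denote these generators by $\fg$. At most $d$ of them lie above a given rational prime $\ell$, and each has norm a power of $\ell$. Thus, for $y\geq1$, Chebyshev's estimate gives
$$\sum_{\fg}\ \sum_{k\geq1:\ \Nm\fg^k\leq y}\log\Nm\fg\ \leq\ d\sum_{\ell\leq y}\left\lfloor\frac{\log y}{\log\ell}\right\rfloor\log\ell\ \leq\ 2dy.$$
For a good ideal $\fa$, the number $\log\Nm\fa$ is the sum of $\log\Nm\fg$ over all factorizations $\fa=\fg^k\fb$ with $k\geq1$, and in each of these $\fb$ is good. Summing over good ideals of norm at most $x$, and using $\log u\leq u$, we obtain
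$$G(x)\log x=\sum_{\fa}\log\Nm\fa+\sum_{\fa}\log\frac{x}{\Nm\fa}\leq(2d+1)\,x\sum_{\fb}\frac1{\Nm\fb}.$$
Set $s=1+1/\log x$, so that $1<s\leq2$, and let $F(s)=\prod_\fg(1-(\Nm\fg)^{-s})^{-1}$. Since $(\Nm\fb)^{s-1}\leq e$ when $\Nm\fb\leq x$, it follows that
\begin{equation}\label{eqn:chebyshev}
G(x)\log x\leq(2d+1)\,e\,x\,F(s).
\end{equation}

We compare $F$ with the Dedekind zeta function of $E$. Only prime ideals above $2$ can ramify in $E$, and there are at most $d$ of them. The Euler products give
\begin{equation}\label{eqn:euler}
F(s)^2=\zeta_E(s)\prod_{\fp\text{ ramified}}\frac{1}{1-(\Nm\fp)^{-s}}\prod_{\fp\text{ inert}}\frac1{1-(\Nm\fp)^{-2s}}\ \leq\ 2^d\zeta(2)^d\,\zeta_E(s).
\end{equation}
The field $E$ is totally complex of degree $2d$, and $\Delta=|\disc E|$ is at most $(4\Lambda^2)^d$. The completed zeta function
$$\xi(s)=s(s-1)\,\Delta^{s/2}\big((2\pi)^{-s}\Gamma(s)\big)^d\zeta_E(s)$$
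is entire, and its zeros $\rho$ have real part at most $1$. By its Hadamard factorization, $\xi'(s)/\xi(s)=\sum_\rho\operatorname{Re}\frac1{s-\rho}$ for real $s>1$ (see \cite[Chapter 5]{IwaniecKowalski}). This is non-negative, so $\xi(s)\leq\xi(2)$. Since $\Gamma(s)\geq1/2$ on $[1,2]$ and $\zeta_E(2)\leq\zeta(2)^{2d}$, we get
$$(s-1)\,\zeta_E(s)\leq2^{d+1}\Delta^{1/2}\zeta(2)^{2d}.$$
With \eqref{eqn:euler}, this shows that $F(s)\leq C^d\sqrt{\log x}$ for some $C$ that depends only on $\Lambda$. The lemma now follows from \eqref{eqn:chebyshev}.
\end{proof}

\section{Improving on the Lattice}\label{sec:lattice}

In this section we prove Theorem \ref{main_thm:lattice}. The idea can be seen modulo a single prime $\ell\equiv1\pmod4$. In $\FF_\ell^2$, the circle $x^2+y^2=0$ is a pair of lines with $2\ell-1$ points. Starting from a square piece of $\ZZ^2$, we keep in $\pts$ the points that reduce to the center of this circle, and in $\qts$ the points that reduce to the circle itself. Every squared distance is then divisible by $\ell$, so the number of possible values drops by a factor of $\ell$. The size of $\qts$ drops only by a factor of about $\ell/2$. In $K$ we can gain this factor of about $2$ at each of the $td$ prime ideals dividing $N$.

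\parag{Construction.} Let $X\geq N$, and let $T$ be an integer multiple of $N$ with $3X\leq T\leq4X$. Define
\begin{equation}\label{eqn:construction_lattice}
\begin{split}
\pts&=\{(T+\alpha,\beta):\alpha,\beta\in N\OO\cap B(X)\},\\
\qts&=\{(x,y)\in B(X)^2:x^2+y^2\in N\OO\}.
\end{split}
\end{equation}
The shift by $T$ makes all conjugates of all squared distances comparable in size.

\begin{prop}\label{prop:sizes}
The sets in \eqref{eqn:construction_lattice} satisfy
$$|\pts|\geq\left(\frac{X^2}{\Lambda N^2}\right)^d\qquad\text{and}\qquad|\qts|\geq\left(\frac{\gamma X^2}{9\Lambda^2N}\right)^d.$$
\end{prop}

\begin{proof}
The first bound is Lemma \ref{lem:box}(i) for the subgroup $(N\OO)^2$, which has index $N^{2d}$.

By \eqref{eqn:crt}, the ring $\OO/N\OO$ contains exactly $2^{td}$ square roots of $-1$. For each such root $\iota$, let
$$\qts_\iota=\{(x,y)\in B(X)^2:x\equiv\iota y\pmod{N\OO}\}\subseteq\qts.$$
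The congruence defines a subgroup of $\OO^2$ of index $N^d$, so $|\qts_\iota|\geq(X^2/(\Lambda N))^d$.

Next we bound the overlaps. Given two roots $\iota$ and $\iota'$, let $\fa$ be the product of the prime ideals dividing $N$ modulo which they differ. If $(x,y)\in\qts_\iota\cap\qts_{\iota'}$, then $y\in\fa$, and $y$ determines $x$ modulo $N\OO$. Since $(\Nm\fa)^{1/d}\leq N\leq X$, Lemma \ref{lem:box}(ii) gives
$$|\qts_\iota\cap\qts_{\iota'}|\leq\frac{(3X)^d}{\Nm\fa}\left(\frac{3X}{N}\right)^d.$$
For fixed $\iota$, the ideal $\fa$ runs once through the divisors of $N\OO$ as $\iota'$ varies. The sum of $1/\Nm\fa$ over these divisors is $\prod_i(1+1/\ell_i)^d=(2^t/\gamma)^d$. By the Cauchy--Schwarz inequality,
$$|\qts|\geq\frac{\left(\sum_\iota|\qts_\iota|\right)^2}{\sum_{\iota,\iota'}|\qts_\iota\cap\qts_{\iota'}|}\geq\frac{4^{td}\,(X^2/(\Lambda N))^{2d}}{4^{td}\,(9X^2/(\gamma N))^d}=\left(\frac{\gamma X^2}{9\Lambda^2N}\right)^d.\qedhere$$
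\end{proof}

\begin{prop}\label{prop:distances}
For the sets in \eqref{eqn:construction_lattice}, every squared distance between $\pts$ and $\qts$ lies in $N\OO\cap B(40X^2)$. Moreover,
$$D(\pts,\qts)\leq81^d\,G\big((40X^2/N)^d\big).$$
\end{prop}

\begin{proof}
Consider a squared distance $\delta=(T+\alpha-x)^2+(\beta-y)^2$. Since $T,\alpha,\beta\in N\OO$, we have $\delta\equiv x^2+y^2\equiv0\pmod{N\OO}$. Under every embedding, $T+\alpha-x$ is mapped into $[X,6X]$ and $\beta-y$ into $[-2X,2X]$. Therefore
\begin{equation}\label{eqn:conjugates}
X^2\leq\sigma_j(\delta)\leq40X^2\qquad\text{for all }j,
\end{equation}
which proves the first assertion.

The ideal $\delta\OO$ is good. Every prime ideal dividing $N$ splits in $E$, because its residue field has odd order and contains a square root of $-1$. Hence $(\delta/N)\OO$ is also good, and its norm is at most $(40X^2/N)^d$. If two squared distances $\delta$ and $\delta'$ give the same ideal, then $\delta'/\delta\in\OO$, and \eqref{eqn:conjugates} shows that $\delta'/\delta\in B(40)$. By Lemma \ref{lem:box}(ii), $|B(40)|\leq81^d$. So each ideal arises from at most $81^d$ squared distances.
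\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem \ref{main_thm:lattice}]
Fix primes $\ell_1,\dots,\ell_t\in\mathcal S$ for which $\gamma\geq2\cdot81\cdot360\,C_0\Lambda^2$, and set $R=\gamma N$. These are absolute constants. If $n/m<R$, the theorem follows from \eqref{eqn:old}. Otherwise, let $d$ be the largest power of two with $R^d\leq n/m$, take $K$ of degree $d$, and define $X>0$ by
\begin{equation}\label{eqn:X}
X^2=\frac{9\Lambda^2N}{\gamma}\,n^{1/d}.
\end{equation}
Since $n^{1/d}\geq\gamma N$, we have $X\geq N$. By Proposition \ref{prop:sizes},
$$|\qts|\geq n\qquad\text{and}\qquad|\pts|\geq(9\Lambda/R)^dn\geq m.$$

Let $x=(40X^2/N)^d=(360\Lambda^2/\gamma)^dn$. From $\gamma^2\leq R$ and $R^d\leq n$ we get $\gamma^d\leq\sqrt n$, so $x\geq360\sqrt n$. Proposition \ref{prop:distances} and Lemma \ref{lem:landau} now give
\begin{equation}\label{eqn:final}
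D(\pts,\qts)\leq\left(\frac{81\cdot360\,C_0\Lambda^2}{\gamma}\right)^d\frac{n}{\sqrt{\log x}}\leq2^{-d}\,\frac{\sqrt2\,n}{\sqrt{\log n}}.
\end{equation}
By the choice of $d$, we have $R^{2d}>n/m$. Thus $2^{-d}<(m/n)^c$ for $c=\log2/(2\log R)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corr:fixed}]
After scaling, the given set is a subset $\pts_0$ of $\ZZ^2\cap[-H,H]^2$ for some $H\geq1$. Keep $N$, $\gamma$, and $R$ from the previous proof. We may assume that $n\geq RH^2$. Let $d$ be the largest power of two with $(RH^2)^d\leq n$, and define $X$ by \eqref{eqn:X}. Then $X\geq NH$, so the set $\pts$ in \eqref{eqn:construction_lattice} contains $N\pts_0+(T,0)$, a similar copy of $\pts_0$. As before, $|\qts|\geq n$ and \eqref{eqn:final} holds. This time $2^{-d}<n^{-c_\pts}$ for $c_\pts=\log2/(2\log(RH^2))$. We finish by applying the inverse similarity to $\qts$.
\end{proof}

\begin{remark}
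In the one-prime example that opens this section, the size of $\pts$ drops by a factor of $\ell^2$. Each gain of a factor of about $2$ is thus paid for by a factor of about $2\ell$ in the ratio $n/m$. This is why the construction does not reach the case $m=n$.
\end{remark}

\section{Improving on the Circle Grid}\label{sec:circle}

In the circle grid, the squared distances have the form $a^2-2ai+j$ with integers $a,i,j$. Once $m$ exceeds $n^{1/3}$, it is the range of $a^2$ that forces about $m^2$ values, and there is room to spare in the choice of $i$ and $j$. We use this room to make $i$ and $j$ divisible by $N$. As in \cite{Pohoata}, the values are then squares modulo $N$.

\parag{Construction.} Let $X\geq N$, and let $T$ be an integer larger than $2X^2$. Define
\begin{equation}\label{eqn:construction_circle}
\begin{split}
\pts&=\{(a,0):a\in B(X)\},\\
\qts&=\big\{\big(i,\sqrt{T+j-i^2}\big):i\in N\OO\cap B(X),\ j\in N\OO\cap B(X^2)\big\}.
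\end{split}
\end{equation}
The number under the square root is positive, and different pairs $(i,j)$ give different points.

\begin{prop}\label{prop:circle}
For the sets in \eqref{eqn:construction_circle}, every squared distance between $\pts$ and $\qts$ lies in $T+B(4X^2)$. Moreover,
$$|\pts|\geq\left(\frac{X}{\sqrt\Lambda}\right)^d,\qquad|\qts|\geq\left(\frac{X^3}{\Lambda N^2}\right)^d,\qquad D(\pts,\qts)\leq\left(\frac{9X^2}{\gamma}\right)^d.$$
\end{prop}

\begin{proof}
The bounds on $|\pts|$ and $|\qts|$ follow from Lemma \ref{lem:box}(i). The squared distance between two of the points is $T+\beta$, where $\beta=a^2-2ai+j$. We have $\beta\in B(4X^2)$ and $\beta\equiv a^2\pmod{N\OO}$. By \eqref{eqn:crt}, the number of squares in $\OO/N\OO$ is
$$\prod_{k=1}^t\left(\frac{\ell_k+1}{2}\right)^d=\left(\frac N\gamma\right)^d.$$
By Lemma \ref{lem:box}(ii), each residue class has at most $(1+8X^2/N)^d\leq(9X^2/N)^d$ elements in $B(4X^2)$. Multiplying these two quantities gives the bound on $D(\pts,\qts)$.
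\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm:circle}]
Fix primes $\ell_1,\dots,\ell_t\in\mathcal S$ for which $\gamma\geq18\Lambda$. If $m^3/n<N^2$, the theorem follows from \eqref{eqn:old}. Otherwise, let $d$ be the largest power of two with $N^{2d}\leq m^3/n$, and set $X=\sqrt\Lambda\,m^{1/d}$. Since $m^3/n\leq m^2$, we have $X\geq N$. By Proposition \ref{prop:circle},
$$|\pts|\geq m,\qquad|\qts|\geq m^3N^{-2d}\geq n,\qquad D(\pts,\qts)\leq(9\Lambda/\gamma)^dm^2\leq2^{-d}m^2.$$
Finally, $N^{4d}>m^3/n$, so $2^{-d}<(n/m^3)^c$ for $c=\log2/(4\log N)$.
\end{proof}

\parag{Doubling.} We now check that our two constructions can be made to have small doubling in the sense of Theorem \ref{main_thm:doubling}. Recall the definition of $r$ in \eqref{eqn:r}.

\begin{prop}\label{prop:doubling}
For every $\eps>0$ there is $c_\eps>0$ with the following property. For all $n^{1/3}\leq m\leq n$ with $m\geq2$, there are sets of $m$ and $n$ points whose squared distances to one another lie in a set $W$ with
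$$|W|=O_\eps\big(\sqrt{mn}\;r^{1/2-c_\eps}\big)\qquad\text{and}\qquad|W+W|\leq2r^\eps|W|.$$
\end{prop}

\begin{proof}
Choose $t$ so that $(5/3)^t$ exceeds both lower bounds imposed on $\gamma$ in the proofs of Theorems \ref{main_thm:lattice} and \ref{main_thm:circle}. Then choose the primes so large that $N^\eps\geq\max\{5\sqrt\Lambda,2^{t+1}\}$. When those proofs fall back on \eqref{eqn:old}, we have $r=O_\eps(1)$, and we take for $W$ an interval of $O(\min\{m^2,n\})$ integers. Otherwise we use the parameters $d$ and $X$ chosen there, for which $r\geq N^d$ and $2^{-d}\leq r^{-c_\eps}$.

Suppose that $m\geq n^{1/2}$, so that $r=n/m$. We use \eqref{eqn:construction_lattice} with $W=N\OO\cap B(40X^2)$. This set is a dilate of $B(Y)$, where $Y=40X^2/N\geq1$. By Lemma \ref{lem:box},
$$(Y/\sqrt\Lambda)^d\leq|W|\leq(3Y)^d\qquad\text{and}\qquad|W+W|\leq(5Y)^d.$$
Hence $|W+W|\leq(5\sqrt\Lambda)^d|W|\leq r^\eps|W|$. By \eqref{eqn:X}, we also have $|W|\leq(1080\Lambda^2/\gamma)^dn\leq2^{-d}n$.

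Suppose that $m<n^{1/2}$, so that $r=m^3/n$. We use \eqref{eqn:construction_circle}. The set $T+B(4X^2)$ has at least $(4X^2/\sqrt\Lambda)^d\geq(9X^2/\gamma)^d$ elements. By Proposition \ref{prop:circle}, it has a subset $W$ of size exactly $\lfloor(9X^2/\gamma)^d\rfloor\leq2^{-d}m^2$ that contains all the squared distances. Then
$$|W+W|\leq(17X^2)^d\leq2(2\gamma)^d|W|\leq2r^\eps|W|.\qedhere$$
\end{proof}

\section{Distance Sets with Small Doubling}\label{sec:doubling}

In this section we prove Theorem \ref{main_thm:doubling}. The argument has two steps. If $|W|$ is close to $\sqrt{mn}$, then the inner products between the two sets force one of them to have a small difference set. The quadratic term of the distance then forces $W$ to be large. We begin with the tools.

\parag{Incidences, Sumsets, and Directions.} We rely on three classical results.

\begin{theorem}[Szemer\'edi--Trotter \cite{SzeTrotter}]\label{thm:st}
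Between $M$ points and $L$ lines in $\RR^2$ there are $O(M^{2/3}L^{2/3}+M+L)$ incidences. For $j\geq2$, the number of lines that contain at least $j$ of the $M$ points is $O(M^2/j^3+M/j)$.
\end{theorem}

\begin{theorem}[Pl\"unnecke--Ruzsa, see \cite{TaoVu}]\label{thm:plunnecke}
If $W\subset\RR$ is finite and $|W+W|\leq\lambda|W|$, then $|kW-lW|\leq\lambda^{k+l}|W|$ for all $k,l\geq0$.
\end{theorem}

\begin{theorem}[Ungar \cite{Ungar}]\label{thm:ungar}
The lines spanned by $m$ non-collinear points of $\RR^2$ have at least $m-1$ distinct directions.
\end{theorem}

We mostly apply Theorem \ref{thm:st} to families of parallel lines.

\begin{lemma}\label{lem:parallel}
There is an absolute constant $C_1$ such that the following holds. Let $\mathcal X$ be a set of $M$ points in $\RR^2$, let $0<\theta\leq1$, and let $k\leq M$. Suppose that, for each of $k$ distinct directions, at most $u$ lines in that direction cover at least $\theta M$ points of $\mathcal X$. If $\theta k\geq C_1$, or if $\theta=1$ and $k\geq2$, then $u\gtrsim\theta^{3/2}\sqrt{kM}$.
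\end{lemma}

\begin{proof}
Theorem \ref{thm:st} gives $\theta kM\lesssim(Mku)^{2/3}+M+ku$. If $\theta k\geq C_1$ and $C_1$ is large enough, we may drop the term $M$. It follows that $u\gtrsim\min\{\theta^{3/2}\sqrt{kM},\ \theta M\}$, and the first of these quantities is the smaller one. If $\theta=1$ and $2\leq k<C_1$, then two of the directions already show that $M\leq u^2$.
\end{proof}

\parag{Setup.} Let $\pts$, $\qts$, $W$, and $\lambda$ be as in Theorem \ref{main_thm:doubling}, and write $w=|W|$. The set $\qts$ is covered by at most $w$ circles around any given point of $\pts$, one of which may be a single point. Using one center and then two centers, we see that
\begin{equation}\label{eqn:basic}
\text{no line contains more than $2w$ points of $\qts$,}\qquad\text{and}\qquad n\leq2w^2.
\end{equation}
For $p,p'\in\pts$ and $q,q'\in\qts$, we have
\begin{equation}\label{eqn:polarization}
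2\langle p-p',q-q'\rangle=|p-q'|^2+|p'-q|^2-|p-q|^2-|p'-q'|^2\in2W-2W.
\end{equation}
The bound to be proved is at most a constant times $n$. We may therefore assume that $w\leq\eps_0n$ for a small absolute constant $\eps_0>0$. In particular, $n$ is large. We treat two cases.

\begin{prop}\label{prop:noncollinear}
If $\pts$ is not contained in a line, then $w\gtrsim\lambda^{-7/2}m^{3/8}n^{5/8}$.
\end{prop}

\begin{proof}
Write $|\qts-\qts|=\mu n$, so that $\mu\geq1$. By \eqref{eqn:polarization} and Theorem \ref{thm:plunnecke}, for distinct $p,p'\in\pts$ the set $\qts-\qts$ is covered by at most $\lambda^4w$ lines orthogonal to $p-p'$. By Theorem \ref{thm:ungar}, this happens in at least $m-1\geq2$ directions. Lemma \ref{lem:parallel} with $\theta=1$ gives $\lambda^4w\gtrsim\sqrt{\mu mn}$, that is,
\begin{equation}\label{eqn:mu}
\mu\lesssim\frac{\lambda^8w^2}{mn}.
\end{equation}

For $v\in\RR^2$, let $\qts_v=\{q\in\qts:q+v\in\qts\}$. Fix $p\in\pts$. For every $q\in\qts_v$,
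$$2\langle v,q-p\rangle+|v|^2=|q+v-p|^2-|q-p|^2\in W-W.$$
So if $v\neq0$, then $\qts_v$ is covered by at most $\lambda^2w$ lines orthogonal to $v$.

We call $v\neq0$ \textit{popular} if $|\qts_v|\geq n/(2\mu)$. We claim that the popular vectors have $\Omega(n)$ distinct directions. The argument is that of Beck \cite{Beck}. At least $n^2/2-n$ ordered pairs of points of $\qts$ have a popular difference. By \eqref{eqn:basic}, Theorem \ref{thm:st}, and a dyadic decomposition, the number of ordered pairs on lines with at least $j_0$ points of $\qts$ is $O(n^2/j_0+nw)$. This is at most $n^2/8$ when the constant $j_0$ is large and $\eps_0$ is small. Hence at least $n^2/4$ pairs have a popular difference and span a line with fewer than $j_0$ points of $\qts$. Some point is the first entry of at least $n/4$ of these pairs, and they give at least $n/(4j_0)$ directions. This proves the claim.

We apply Lemma \ref{lem:parallel} to $\qts$, with $\theta=1/(2\mu)$ and $k=\lceil n/(4j_0)\rceil$. If $\theta k\geq C_1$, we get
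\begin{equation}\label{eqn:popular}
\lambda^2w\gtrsim n/\mu^{3/2}.
\end{equation}
If $\theta k<C_1$, then $\mu\gtrsim n$ and \eqref{eqn:popular} is trivial. Substituting \eqref{eqn:mu} into \eqref{eqn:popular} gives $\lambda^{14}w^4\gtrsim m^{3/2}n^{5/2}$, as required.
\end{proof}

\begin{prop}\label{prop:collinear}
If $\pts$ is contained in a line, then $w\gtrsim\lambda^{-24/5}m^{4/5}n^{2/5}$.
\end{prop}

\begin{proof}
We may assume that $\pts=A\times\{0\}$ with $A\subset\RR$. Let $k=\lceil n/(2w)\rceil$. Our assumption on $w$ gives $k\geq2$. By \eqref{eqn:basic}, we have $k\leq w$, and the points of $\qts$ have at least $k$ distinct first coordinates $x_1,\dots,x_k$.

Consider the point set $\mathcal X=(A-A)\times W$. By \eqref{eqn:polarization}, each of the $k$ linear forms
$$(s,z)\mapsto2(x_l-x_1)s+z,\qquad1\leq l\leq k,$$
maps $\mathcal X$ into $3W-2W$, a set of size at most $\lambda^5w$. No two of these forms are proportional. Lemma \ref{lem:parallel} with $\theta=1$ gives $\lambda^5w\gtrsim\sqrt{k\,|A-A|\,w}$, and so
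\begin{equation}\label{eqn:AminusA}
|A-A|\lesssim\frac{\lambda^{10}w^2}{n}.
\end{equation}

Now fix $(x_0,y_0)\in\qts$ and let $f(a)=(a-x_0)^2+y_0^2$, so that $f(A)\subseteq W$. For $b\in A$ and $\omega\in W$, the parabola $z=f(s+b)-\omega$ passes through the $m$ points $(a-b,f(a)-\omega)$ with $a\in A$. These points belong to $(A-A)\times(W-W)$, a set of size at most $M=\lambda^2w|A-A|$. The bijection $(s,z)\mapsto(s,z-s^2)$ of the plane takes this parabola to the line
$$z=2(b-x_0)s+f(b)-\omega.$$
The $mw$ pairs $(b,\omega)$ give distinct lines. By Theorem \ref{thm:st}, $mw\lesssim M^2/m^3+M/m$. If the first term dominates, then $m^4\lesssim\lambda^4w|A-A|^2$. If the second term dominates, then $m^2\lesssim\lambda^2|A-A|$, which implies the same inequality. Combining it with \eqref{eqn:AminusA}, we obtain $m^4n^2\lesssim\lambda^{24}w^5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm:doubling}]
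We have
$$m^{3/8}n^{5/8}=\sqrt{mn}\,(n/m)^{1/8}\qquad\text{and}\qquad m^{4/5}n^{2/5}=\sqrt{mn}\,(m^3/n)^{1/10}.$$
Since $r\geq1$, both quantities are at least $\sqrt{mn}\;r^{1/10}$. Since $\lambda\geq1$, the theorem follows from Propositions \ref{prop:noncollinear} and \ref{prop:collinear}.
\end{proof}

\begin{remark}
Proposition \ref{prop:noncollinear} does not use the assumption $m\geq n^{1/3}$. Hence, for $m=o(n)$, a configuration with $|W|=O(\sqrt{mn})$ and $\lambda=O(1)$ must have $\pts$ on a line. Proposition \ref{prop:collinear} then gives $m=O(n^{1/3})$. The circle grid has both of these features.
\end{remark}

\end{document}
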